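\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Bi-infinite geodesics without fluctuation bounds]{Ruling out bi-infinite geodesics in the exponential corner growth model without fluctuation bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bi-infinite geodesic, Burke's theorem, corner growth model, last-passage percolation}
\subjclass[2020]{60K35, 60K25}

\begin{abstract}
We give a short proof that, in planar last-passage percolation with exponential weights, the only bi-infinite geodesics are the horizontal and vertical lines. The argument rests on the law of large numbers and two elementary facts about a single queue, both proved here, and it uses no bound on the fluctuations of passage times or geodesics.
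\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The bi-infinite geodesic problem}
In first-passage percolation (FPP) and last-passage percolation (LPP), random weights on a lattice select an optimal path, or \emph{geodesic}, between two points. Furstenberg asked whether a path that is infinite in both directions can be optimal between every two of its points \cite[p.~258]{Kes}. In the plane, such paths were first excluded in prescribed directions, under various hypotheses \cite{LN,DH,AH,GRS}. The difficulty that remains after these results is that there are uncountably many directions, and a bi-infinite geodesic could use one that depends on the weights.

For LPP with exponential weights the problem was solved by Basu, Hoffman and Sly \cite{BHS}, with estimates from integrable probability. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} then found a more elementary proof based on stationary LPP. Their method was carried over to geometric weights in \cite{GJR}. All three papers depend on quantitative control of geodesics of length $N$ on the transversal scale $N^{2/3}$. For undirected planar FPP, a recent preprint of OpenAI \cite{OAI} proves non-existence for continuous weights under a moment condition. It combines the structure theory of \cite{AH} with resampling and perturbation arguments.

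The purpose of this paper is to show that in the exponential model the scale $N^{2/3}$ can be left out altogether. The law of large numbers gives all the control of geodesics that is needed.

\subsection{Main result}
Let $\w=(\w_x)_{x\in\Z^2}$ be independent exponential random variables of rate one. An \emph{up-right path} is a sequence of lattice points with steps in $\{e_1,e_2\}$. For $x\le y$ in the coordinatewise order, put
\[
G_{x,y}=\max_{\pi}\sum_{z\in\pi}\w_z ,
\]
where $\pi$ ranges over the up-right paths from $x$ to $y$, endpoints included. This is the exponential \emph{corner growth model}. A maximizing path is a \emph{geodesic}. An up-right path indexed by $\Z$ is a \emph{bi-infinite geodesic} if each of its finite segments is a geodesic. Horizontal and vertical lines always have this property, and are called \emph{trivial}.

\begin{theorem}[\cite{BHS,BBS}]\label{th:main}
Almost surely, every bi-infinite geodesic of the exponential corner growth model is trivial.
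\end{theorem}

\subsection{Related work}
The closest earlier work is \cite{BBS}, which is also the simplest earlier proof that we know. We take one central idea from it (Theorem 3.1(i) and Lemma 5.5 there). If a geodesic between two blocks of endpoints uses a given edge, then comparison with stationary processes forces two \emph{independent} random walks to stay below zero.

In \cite{BBS} there are of order $N^{1/3}$ blocks of starting points, so the comparison is allowed to fail only with probability $o(N^{-1/3})$. This calls for a variance identity and cube-root bounds on exit points. Remark 5.6 of that paper notes that this error term is what weakens the final estimate. Blocks that do not face each other require a bound on the wandering of geodesics, and directions near the axes require a separate argument with the limit shape.

Three changes remove these parts of the proof.
\begin{enumerate}\itemsep=2pt
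\item[(a)] We use a \emph{fixed} number $m$ of blocks and let $N\to\infty$ first. The comparison then needs only to succeed with probability tending to one. In the limit a pair of facing blocks costs $O(m^{-2})$, and there are $O(m)$ such pairs.
\item[(b)] For all other pairs one of the two walks lacks negative drift, so the same bound gives zero.
\item[(c)] The blocks extend all the way to the axes. Near the vertical axis a column of the original weights takes the place of the stationary process.
\end{enumerate}
What is lost is a rate. For geodesics that cross a box of side $N$ through its center and away from the axes, \cite{BHS,BBS} obtain bounds polynomial in $N$. We obtain only convergence to zero, which is all that Theorem \ref{th:main} requires. Refining a deterministic partition with no quantitative input is also a feature of \cite{OAI}, where the contradiction is reached by a different mechanism.

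The remaining tools are known, and we include short proofs. The coupling in Theorem \ref{th:stat}(ii) and the identity in Lemma \ref{lm:swap} come from Fan and Sepp\"al\"ainen \cite{FS}. They are tied to the interchangeability of exponential queues \cite{Web}. Moving a boundary through the bulk by this identity, as we do, is also used in \cite{Shen,BEMSS}. Lemma \ref{lm:burke} is a standard form of Burke's theorem \cite{Bur}, proved by the three-variable argument of \cite{BCS}. Lemma \ref{lm:exit} is the first-order version of the perturbation of the boundary parameter used in \cite{CG,BCS}.

\subsection{Notation and conventions}
$\Exp(\rho)$ is the exponential law with mean $1/\rho$, and an $\Exp(0)$ variable equals $+\infty$. For $\rho>0$, a \emph{$\rho$-walk} is a random function $f:\Z\to\R$ whose increments $f(j)-f(j-1)$ are i.i.d.\ $\Exp(\rho)$. No condition is placed on $f(0)$. For a sequence $s$ we write $s_{[k,n]}=s_k+\dots+s_n$. We set $G_{x,y}=-\infty$ when $x\le y$ fails. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $a^+=a\vee0$. The probability space is enlarged whenever independent auxiliary variables are needed.

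\section{Outline of the proof}\label{s:outline}

Theorem \ref{th:main} is a consequence of the two statements below. For $N\ge2$ and integers $p,q\ge0$, let
\[
U_N^{p,q}=\{\text{a geodesic from $(1-N,-p)$ to $(N,q)$ uses the edge from $(0,0)$ to $(1,0)$}\},
\]
and put
\[
W_N=\bigcup_{p\ge0,\ q\ge N/4}U_N^{p,q}.
\]
There is no upper bound on $p$ or $q$ in this union.

\begin{theorem}\label{th:steep}
$\P(W_N)\to0$ as $N\to\infty$.
\end{theorem}

\begin{lemma}\label{lm:tail}
Almost surely, every nontrivial bi-infinite geodesic meets every row and every column of $\Z^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:steep} and Lemma \ref{lm:tail}]
A nontrivial bi-infinite geodesic has a horizontal edge $(x,x+e_1)$ and a vertical edge $(y,y+e_2)$. By countability it is enough to exclude this for fixed $x$ and $y$. Let $N>2|x-y|_1+1$. On the event of Lemma \ref{lm:tail}, such a geodesic contains points
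\[
x+(1-N,-p),\quad x+(N,q),\quad y+(-p',1-N),\quad y+(q',N)
\]
with $p,q,p',q'\ge0$. If both $q$ and $q'$ were less than $N/4$, then $x+(N,q)$ would lie strictly to the right of and strictly below $y+(q',N)$. No up-right path contains two such points. Hence either the translate of $W_N$ by $x$ occurs, or the translate by $y$ of its reflection in the diagonal occurs. The union of these two events has probability at most $2\P(W_N)$, which tends to zero.
\end{proof}

Section \ref{s:stat} constructs stationary passage times across a strip, and Section \ref{s:exit} compares them with passage times from a point. Section \ref{s:body} proves Theorem \ref{th:steep} by a union bound over blocks of values of $p$ and $q$. Section \ref{s:tail} proves Lemma \ref{lm:tail}. The facts about a single queue are in Appendix \ref{app:q}, which does not depend on the rest of the paper.

\section{Stationary last-passage percolation in a strip}\label{s:stat}

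Consider the strip formed by the columns $1-N,\dots,0$. For $k,n\in\Z$ and $f:\Z\to\R$ define
\begin{equation}\label{eq:T}
H(k,n)=G_{(1-N,k),(0,n)},\qquad \cT f(n)=\sup_{k\le n}\{f(k)+H(k,n)\}.
\end{equation}
The dependence on $N$ is suppressed. The corresponding operator for one column of weights $s=(s_j)_{j\in\Z}$ is
\begin{equation}\label{eq:Ts}
T_sf(n)=\sup_{k\le n}\{f(k)+s_{[k,n]}\}.
\end{equation}
If $s^i=(\w_{(i-N,j)})_{j\in\Z}$ is the $i$th column of the strip, then splitting a path into columns gives $\cT=T_{s^N}\cdots T_{s^1}$.

\begin{theorem}\label{th:stat}\
\begin{enumerate}\itemsep=2pt
\item[\rm(i)] Let $0<\rho<1$ and let $f$ be a $\rho$-walk independent of $\w$. Then the suprema in \eqref{eq:T} are almost surely attained, $\cT f$ is a $\rho$-walk, and $\cT f(0)-f(0)$ is a sum of $N$ independent $\Exp(1-\rho)$ variables.
\item[\rm(ii)] Let $0<\lambda<\rho<1$. There are a $\lambda$-walk $f^\lambda$ and a $\rho$-walk $f^\rho$, jointly independent of $\w$, such that $\bigl(\cT f^\lambda(n)\bigr)_{n\le0}$ is independent of $\bigl(\cT f^\rho(n)-\cT f^\rho(0)\bigr)_{n\ge1}$.
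\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $g^0=f$ and $g^i=T_{s^i}g^{i-1}$, and let $a^i$ be the increment sequence of $g^i$. By Lemma \ref{lm:burke} and induction, each $g^i$ is a $\rho$-walk and the suprema that define it are attained. Since $g^N=\cT f$, this gives the first two claims. By the same lemma, $t^i=g^i(0)-g^{i-1}(0)$ has law $\Exp(1-\rho)$ and is independent of the collection $\bigl((a^i_j)_{j\le0},s^{i+1},\dots,s^N\bigr)$. That collection determines $t^{i+1},\dots,t^N$. So $t^1,\dots,t^N$ are independent, and their sum is $\cT f(0)-f(0)$.

(ii) Take a $\rho$-walk $f^\rho$ and a $\lambda$-walk $\psi$ such that $f^\rho$, $\psi$ and $\w$ are independent. Define $a^0,\dots,a^N$ from $f^\rho$ as in (i), and put $f^\lambda=T_{a^0}\psi$. This is a $\lambda$-walk by Lemma \ref{lm:burke}.

For the inputs $(a^{i-1},s^i)$, the output $d$ in \eqref{eq:out} is $a^i$. Let $r^i$ be the output $r$. By Lemma \ref{lm:burke} and induction, the sequences $r^1,\dots,r^N,a^N$ are independent. They are also jointly independent of $\psi$. Lemma \ref{lm:swap} gives $T_{s^i}T_{a^{i-1}}=T_{a^i}T_{r^i}$, and therefore
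\[
\cT f^\lambda=T_{s^N}\cdots T_{s^1}T_{a^0}\psi=T_{a^N}\bigl(T_{r^N}\cdots T_{r^1}\psi\bigr).
\]
Thus $(\cT f^\lambda(n))_{n\le0}$ is a function of $\psi,r^1,\dots,r^N$ and $(a^N_j)_{j\le0}$. It is therefore independent of $(a^N_j)_{j\ge1}$, which are the increments of $\cT f^\rho$ above level $0$.
\end{proof}

\section{Exit points and comparison}\label{s:exit}

For $f$ as in Theorem \ref{th:stat}(i), the \emph{exit point} $Z_f(n)$ is the largest $k$ that attains the supremum in \eqref{eq:T}. Define an increasing bijection $\kappa:[0,1]\to[0,\infty]$ by
\[
\kappa(\rho)=\Bigl(\frac{\rho}{1-\rho}\Bigr)^2 .
\]

\begin{lemma}\label{lm:exit}
Let $0<\rho<1$ and let $f$ be a $\rho$-walk independent of $\w$. For each fixed $n$, $Z_f(n)/N\to-\kappa(\rho)$ in probability as $N\to\infty$.
\end{lemma}

\begin{proof}
The law of $Z_f(n)-n$ depends neither on $n$ nor on $f(0)$. So we may take $n=0$ and $f=xh$, where $x=1/\rho$ and $h$ is a $1$-walk with $h(0)=0$, the same for all $N$. Write $Z=Z_f(0)$. For $y>1$ the function $yh$ is a $(1/y)$-walk. By Theorem \ref{th:stat}(i) and the law of large numbers,
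\[
\phi_N(y):=N^{-1}\cT(yh)(0)\longrightarrow\phi(y):=\frac{y}{y-1}\qquad\text{in probability.}
\]
Taking $k=Z$ in \eqref{eq:T} shows that $\phi_N(y)\ge\phi_N(x)+(y-x)h(Z)/N$. Hence for $0<\e<x-1$,
\[
\frac{\phi_N(x)-\phi_N(x-\e)}{\e}\le\frac{h(Z)}{N}\le\frac{\phi_N(x+\e)-\phi_N(x)}{\e}.
\]
Let $N\to\infty$ and then $\e\to0$. We find that $h(Z)/N\to\phi'(x)=-\kappa(\rho)$ in probability. In particular $Z\to-\infty$ in probability. Since $h(k)/k\to1$ almost surely as $k\to-\infty$, the claim follows.
\end{proof}

The next lemma is the usual path crossing inequality.

\begin{lemma}\label{lm:cross}
Let $k\le0$. Suppose that either $n>0$ and $Z_f(n)\le k$, or $n<0$ and $Z_f(n)\ge k$. Then
\[
H(k,n)-H(k,0)\ge\cT f(n)-\cT f(0).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_f(n)$. We have $Z\le k\le0<n$ in the first case and $k\le Z\le n<0$ in the second. In both cases a geodesic for $H(Z,n)$ and a geodesic for $H(k,0)$ must share a vertex. Exchanging their final segments at that vertex gives $H(Z,n)+H(k,0)\le H(Z,0)+H(k,n)$. Now add $f(Z)$ to both sides, and use $f(Z)+H(Z,n)=\cT f(n)$ and $f(Z)+H(Z,0)\le\cT f(0)$.
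\end{proof}

\section{No long steep geodesic through a horizontal edge}\label{s:body}

We now prove Theorem \ref{th:steep}. Fix an integer $m\ge12$. Partition the nonnegative integers into the blocks
\[
B_i=\Bigl\{p\in\Z:\ \kappa\bigl(\tfrac{i-1}{m}\bigr)\le\frac pN<\kappa\bigl(\tfrac im\bigr)\Bigr\},\qquad 1\le i\le m,
\]
and attach to $B_i$ the parameters
\[
\lambda_i=\frac{i-2}{m}\vee0,\qquad\rho_i=\frac{i+1}{m}\wedge1 .
\]
The first lemma gives one random walk that bounds from below the passage time profiles of all points of a block.

\begin{lemma}\label{lm:minor}
Fix $i$. For each $N$ there is a process $(S_n)_{n\in\Z}$ with $S_0=0$, built from the weights in the strip and from auxiliary variables independent of $\w$, with the following properties.
\begin{enumerate}\itemsep=2pt
\item[\rm(i)] $(S_n)_{n\ge0}$ and $(-S_{-n})_{n\ge0}$ are independent random walks, with $\Exp(\rho_i)$ and $\Exp(\lambda_i)$ steps respectively.
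\item[\rm(ii)] For each fixed $K$, with probability tending to one as $N\to\infty$,
\begin{equation}\label{eq:minor}
H(-p,n)-H(-p,0)\ge S_n\qquad\text{for all $p\in B_i$ and $|n|\le K$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_i$ and $\rho=\rho_i$. Suppose first that $\lambda>0$ and $\rho<1$. Take $f^\lambda$ and $f^\rho$ from Theorem \ref{th:stat}(ii) and set
\begin{equation}\label{eq:S}
S_n=\begin{cases}\cT f^\rho(n)-\cT f^\rho(0),&n>0,\\ \cT f^\lambda(n)-\cT f^\lambda(0),&n<0.\end{cases}
\end{equation}
Theorem \ref{th:stat} gives (i). We have $\rho>i/m$ and $\lambda<(i-1)/m$. So by Lemma \ref{lm:exit}, with probability tending to one,
\[
Z_{f^\rho}(n)\le-N\kappa\bigl(\tfrac im\bigr)\quad\text{and}\quad Z_{f^\lambda}(-n)\ge-N\kappa\bigl(\tfrac{i-1}m\bigr)\qquad\text{for }1\le n\le K.
\]
On this event Lemma \ref{lm:cross} applies with $k=-p$ for every $p\in B_i$, and gives \eqref{eq:minor}.

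If $\rho=1$, replace the first line of \eqref{eq:S} by $S_n=\w_{(0,1)}+\dots+\w_{(0,n)}$, and let $f^\lambda$ be any $\lambda$-walk independent of $\w$. For $n>0$, \eqref{eq:minor} holds because a path to the origin can be continued upward. The two halves of $S$ are independent because the second line of \eqref{eq:S} involves no weight above row $0$.

If $\lambda=0$, replace the second line of \eqref{eq:S} by $S_n=-\infty$, and let $f^\rho$ be any $\rho$-walk independent of $\w$. Then \eqref{eq:minor} is trivial for $n<0$. These two special cases do not occur together, and in each of them the unchanged half of $S$ is treated as before.
\end{proof}

\begin{lemma}\label{lm:block}
For all $1\le i,j\le m$,
\begin{equation}\label{eq:block}
\limsup_{N\to\infty}\ \P\Bigl(\,\bigcup_{p\in B_i,\ q\in B_j}U_N^{p,q}\Bigr)\le\frac{(\rho_i-\lambda_j)^+\,(\rho_j-\lambda_i)^+}{\rho_i\,\rho_j}.
\end{equation}
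\end{lemma}

\begin{proof}
Define $\wh H$ as in \eqref{eq:T} from the reflected weights $\wh\w_x=\w_{e_1-x}$, so that $\wh H(-q,-n)=G_{(1,n),(N,q)}$. It depends only on the columns $1,\dots,N$ of $\w$. Let $S$ be given by Lemma \ref{lm:minor} for $\w$ and $B_i$. Let $\wh S$ be given by the same lemma for $\wh\w$ and $B_j$, with independent auxiliary variables. Then $S$ and $\wh S$ are independent, and their laws do not depend on $N$.

The largest weight of a path from $(1-N,-p)$ to $(N,q)$ that steps from $(0,n)$ to $(1,n)$ is $H(-p,n)+\wh H(-q,-n)$. On $U_N^{p,q}$ this is maximal at $n=0$. If also $p\in B_i$, $q\in B_j$, and \eqref{eq:minor} holds for both $S$ and $\wh S$, then $S_n+\wh S_{-n}\le0$ for all $|n|\le K$. The four halves of $S$ and $\wh S$ are independent, so the left side of \eqref{eq:block} is at most
\[
\P\bigl(S_n+\wh S_{-n}\le0\text{ for }1\le n\le K\bigr)\;\P\bigl(\wh S_n+S_{-n}\le0\text{ for }1\le n\le K\bigr).
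\]
The first walk has steps $\Exp(\rho_i)-\Exp(\lambda_j)$ and the second has steps $\Exp(\rho_j)-\Exp(\lambda_i)$. Let $K\to\infty$ and apply Corollary \ref{cor:walk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:steep}]
Since $\kappa(1/3)=1/4$, every $q\ge N/4$ lies in a block $B_j$ with $j>m/3$. Fix such a $j$. The numerator in \eqref{eq:block} is at most
\[
m^{-2}\,(3+i-j)^+\,(3+j-i)^+ .
\]
This vanishes unless $|i-j|\le2$, and it never exceeds $9m^{-2}$. When $|i-j|\le2$, both $\rho_i$ and $\rho_j$ are at least $(j-1)/m\ge1/4$. There are at most $5m$ such pairs $(i,j)$. Summing \eqref{eq:block} over all $i$ and all $j>m/3$ therefore gives
\[
\limsup_{N\to\infty}\P(W_N)\le5m\cdot\frac{9}{m^2}\cdot16=\frac{720}{m}.
\]
The event $W_N$ does not depend on $m$, so we can let $m\to\infty$.
\end{proof}

\section{No nontrivial geodesic with a straight tail}\label{s:tail}

\begin{proof}[Proof of Lemma \ref{lm:tail}]
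A nontrivial bi-infinite geodesic has steps of both kinds. If it misses a column, then it has a first or a last horizontal step. Suppose that its last horizontal step goes from $z$ to $z+e_1$. Compare its segment from $z$ to $z+e_1+ne_2$ with the path that takes the $n$ vertical steps first. This gives
\[
\sum_{j=1}^n\bigl(\w_{z+je_2}-\w_{z+e_1+(j-1)e_2}\bigr)\le0\qquad\text{for all }n\ge1 .
\]
For each of the countably many $z$ this event has probability zero, by Corollary \ref{cor:walk} with $\lambda=\rho=1$. Reflection through the origin excludes a first horizontal step. Reflection in the diagonal gives the claim for rows.
\end{proof}

\appendix

\section{A single queue}\label{app:q}

Let $f:\Z\to\R$ have increments $a_j=f(j)-f(j-1)$, let $s$ be a real sequence, and suppose that $g=T_sf$, defined by \eqref{eq:Ts}, is finite. Put
\begin{equation}\label{eq:out}
t_j=g(j)-f(j),\qquad d_j=g(j)-g(j-1),\qquad r_j=a_j\wedge t_{j-1}.
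\end{equation}
One can think of customer $j$ as arriving at time $f(j)$, requiring service time $s_j$, and leaving at time $g(j)$. From \eqref{eq:Ts},
\begin{equation}\label{eq:sup}
t_j=s_j+\sup_{k\le j}\sum_{l=k+1}^{j}(s_{l-1}-a_l).
\end{equation}
So the outputs $(t_j,d_j,r_j)_{j\le n}$ are functions of the inputs $(a_j,s_j)_{j\le n}$. The relation $g(j)=s_j+\bigl(f(j)\vee g(j-1)\bigr)$ gives the recursion
\begin{equation}\label{eq:rec}
\begin{gathered}
(t_j,d_j,r_j)=\Phi(t_{j-1},a_j,s_j),\\
\text{where}\quad\Phi(t,a,s)=\bigl(s+(t-a)^+,\ s+(a-t)^+,\ a\wedge t\bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:burke}
Let $0<\lambda<\rho$. Let $f$ be a $\lambda$-walk and let $s$ be an independent sequence of i.i.d.\ $\Exp(\rho)$ variables. Then the suprema that define $T_sf$ are almost surely attained. For each $n$, the variables $t_n$, $d_j$ $(j\le n)$ and $r_j$ $(j\le n)$ are mutually independent, with laws $\Exp(\rho-\lambda)$, $\Exp(\lambda)$ and $\Exp(\rho)$ respectively. In particular $T_sf$ is a $\lambda$-walk, and the sequences $d$ and $r$ are independent.
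\end{lemma}

\begin{proof}
The sums in \eqref{eq:sup} tend to $-\infty$ almost surely as $k\to-\infty$, so the suprema are attained.

Let $\tau,\alpha,\sigma$ be independent exponential variables of rates $\rho-\lambda$, $\lambda$, $\rho$. By lack of memory, $\tau\wedge\alpha$ is $\Exp(\rho)$ and is independent of $\tau-\alpha$. In the coordinates $(\tau-\alpha,\ \tau\wedge\alpha,\ \sigma)$, the map $\Phi$ exchanges the last two entries. Hence $\Phi(\tau,\alpha,\sigma)$ has the same law as $(\tau,\alpha,\sigma)$.

Now take $\tau$ independent of $(a,s)$. For $M<n$, run the recursion \eqref{eq:rec} for $j>M$ from the initial value $\wt t_M=\tau$. By induction on $n$, the resulting variables $\wt t_n$ and $\wt d_j,\wt r_j$ $(M<j\le n)$ are independent with the stated laws. Explicitly,
\[
\wt t_j=\Bigl(\tau+\sum_{l=M+1}^j(s_l-a_l)\Bigr)\vee\Bigl(s_j+\max_{M<k\le j}\sum_{l=k+1}^j(s_{l-1}-a_l)\Bigr).
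\]
As $M\to-\infty$, the first term tends to $-\infty$ and the second to $t_j$. Thus $(\wt t_j,\wt d_j,\wt r_j)\to(t_j,d_j,r_j)$ almost surely for each $j$, and the finite-dimensional laws pass to the limit.
\end{proof}

\begin{corollary}\label{cor:walk}
Let $\rho>0$ and $\lambda\ge0$. Consider a random walk from $0$ whose steps are distributed as an $\Exp(\rho)$ variable minus an independent $\Exp(\lambda)$ variable. It never becomes positive with probability $(\rho-\lambda)^+/\rho$.
\end{corollary}

\begin{proof}
For $0<\lambda<\rho$, by \eqref{eq:sup} and \eqref{eq:rec} the probability equals $\P(t_1=s_1)=\P(t_0\le a_1)$. This is $(\rho-\lambda)/\rho$, because $t_0$ and $a_1$ are independent exponentials of rates $\rho-\lambda$ and $\lambda$. By scaling, the probability is nonincreasing in $\lambda$, so it is zero for $\lambda\ge\rho$. For $\lambda=0$ it equals one.
\end{proof}

The last lemma is deterministic.

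\begin{lemma}\label{lm:swap}
In the setting of \eqref{eq:out}, $T_sT_a\psi=T_dT_r\psi$ for every $\psi:\Z\to\R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ts} it is enough to show that for $k\le n$,
\[
\max_{k\le l\le n}\bigl(a_{[k,l]}+s_{[l,n]}\bigr)=\max_{k\le l\le n}\bigl(r_{[k,l]}+d_{[l,n]}\bigr).
\]
Put $x_j=a_j-t_{j-1}=f(j)-g(j-1)$ and $c=g(n)-f(k-1)$. Then $a_{[k,l]}+d_{[l,n]}=c+x_l$. By \eqref{eq:rec}, $s_j=d_j-x_j^+$ and $r_j=a_j-x_j^+$. So the two sides are
\[
c+\max_{k\le l\le n}\Bigl(x_l-\sum_{j=l}^nx_j^+\Bigr)\qquad\text{and}\qquad c+\max_{k\le l\le n}\Bigl(x_l-\sum_{j=k}^lx_j^+\Bigr).
\]
If none of $x_k,\dots,x_n$ is positive, the sums vanish and the two sides agree. Otherwise both sides equal $c$. Indeed, each expression in parentheses is at most $0$. The left one vanishes at the last $l$ with $x_l>0$, and the right one at the first.
\end{proof}

\end{document}
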